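\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\CT}{\mathcal T}
\newcommand{\CD}{\mathcal D}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\ch}{ch}

\title[Period Walls and Torelli Spaces]{Period Walls and Infinite Betti Numbers of Torelli Spaces of Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the finiteness theorems for diffeomorphism groups of high-dimensional manifolds fail for every closed simply connected $4$-manifold with $b_2>0$ after a single stabilization by $S^2\times S^2$: the classifying space of homologically trivial diffeomorphisms has an infinite Betti number, in an explicit range of degrees. No gauge-theoretic invariant of the manifold is assumed to be nonzero. For the rational surfaces $\CP\#n\CPb$ with $n\geq2$, the fundamental group of the diffeomorphism group has a free abelian summand of infinite rank. The proof applies Seiberg--Witten wall crossing along flats of the period domain.
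\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the first questions about the moduli space of a closed manifold is whether its homology and homotopy groups are finitely generated. For the high-dimensional analogues of simply connected $4$-manifolds the answer is known. Consider a closed, almost parallelizable, $(2k-1)$-connected manifold of dimension $4k\geq8$. By theorems of Kreck and Kupers \cite{kreck,kupers}, its diffeomorphisms realize a subgroup of finite index in the orthogonal group of the intersection form. Moreover, those acting trivially on homology have a classifying space with finite Betti numbers.

In dimension $4$ there are counterexamples, the first due to Ruberman \cite{ruberman}. Infinite generation has since been found in Torelli groups \cite{baraglia-tomlin,baraglia-odd}, in higher homotopy groups \cite{baraglia-k3,lin,auckly-ruberman}, and in the homology of moduli spaces \cite{konno,konno-lin}. These results concern particular manifolds, built from pieces whose invariants can be computed. They reach an arbitrary simply connected manifold only after stabilizing it an uncontrolled number of times. To our knowledge, none of them applies to a rational surface.

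This leaves open whether infinite generation is special to such examples or is forced in dimension $4$. We prove that it is forced by one stabilization, for every simply connected manifold other than a homotopy sphere.

We first fix notation. All manifolds are smooth. Let $X$ be a closed, oriented, simply connected $4$-manifold, with signature $\sigma$ and lattice $H=H^2(X;\Z)$. Write $\Gamma_X$ and $T(X)$ for the image and the kernel of
\[
\rho:\Diff^+(X)\longrightarrow O(H).
\]
The \emph{Torelli space} of $X$ is the classifying space $\CT_X=BT(X)$ of the topological group $T(X)$. Put
\[
m=\min\{b^+(X),b^-(X)\},\qquad b_q(\CT_X)=\dim H_q(\CT_X;\Q).
\]
We call $X$ \emph{decomposable} if $X\cong X_1\#X_2$ with $b_2(X_1),b_2(X_2)>0$.

The main theorem says that the two halves of the high-dimensional statement exclude each other.

\begin{theorem}\label{thm:main}
Suppose that $X$ is indefinite, that $b_2(X)\geq3$, and that $\Gamma_X$ has finite index in $O(H)$.
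\begin{enumerate}
\item If $|\sigma|>8$, then $b_q(\CT_X)=\infty$ for some $1\leq q\leq m-1$.
\item If $X$ is decomposable and $\sigma\neq0$, then $b_q(\CT_X)=\infty$ for some $2\leq q\leq m+1$.
\item If $X$ is decomposable, then $b_q(\CT_X)=\infty$ for some $4\leq q\leq m+3$.
\end{enumerate}
\end{theorem}

By Wall's theorem \cite{wall}, the index hypothesis holds for the stabilization of any indefinite manifold. It can fail for the stabilization of a definite one. In that case we obtain a sharper conclusion without it.

\begin{theorem}\label{thm:loops}
Let $M$ be a closed, simply connected, definite $4$-manifold with $b_2(M)>0$, and let $X=M\#(S^2\times S^2)$. Then $\pi_1\Diff(X)$ has a direct summand $\bigoplus_{i=1}^\infty\Z$, and $b_2(\CT_X)=\infty$. In particular, this holds for $X=\CP\#n\CPb$ for every $n\geq2$.
\end{theorem}

The two theorems together give the result announced above.

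\begin{corollary}\label{cor:stabilization}
Let $M$ be any closed simply connected $4$-manifold with $b_2(M)>0$, and let $X=M\#(S^2\times S^2)$.
\begin{itemize}
\item \textbf{Homology:} $b_q(\CT_X)=\infty$ for some $2\leq q\leq m+3$.
\item \textbf{Homotopy:} either the Torelli group $\pi_0T(X)$ is not of type $FP_\infty$, or $\pi_k\Diff(X)$ has infinite rank for some $1\leq k\leq m+2$.
\end{itemize}
\end{corollary}

For the standard connected sums, infinite Betti numbers recur with bounded gaps.

\begin{theorem}\label{thm:standard}
Let $X$ be $\#^m(S^2\times S^2)$ with $m\geq2$, or $m\CP\#n\CPb$ with $1\leq m\leq n$ and $m+n\geq3$. For every $j\geq2$, and also for $j=1$ if $\sigma\neq0$, we have
\[
b_q(\CT_X)=\infty\qquad\text{for some}\quad 2j\leq q\leq 2j+m-1.
\]
In particular, for $\CP\#n\CPb$ with $n\geq2$, the Betti number is infinite in every positive even degree.
\end{theorem}

The proofs take place in the period domain of maximal positive subspaces of $H\otimes\R$. A negative class $c$ defines a wall of codimension $m$ there. We choose a subgroup $\Z^m\subset\Gamma_X$ preserving a flat that crosses this wall once. If the Betti numbers of $\CT_X$ were finite, any cycle in $\CT_X$ could be spread over the whole flat using only a compact set of metrics. Far out on the flat the Seiberg--Witten equations would then have no solutions, in contradiction with the wall-crossing formula.

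Part (1) of Theorem~\ref{thm:main} has three close predecessors. For $m=1$ its range of degrees is empty, so it asserts that $\Gamma_X$ has infinite index; for rational surfaces this is due to Friedman and Morgan \cite{friedman-morgan}. Its conclusion was proved for $2\CP\#n\CPb$, $n\geq10$, by Baraglia and Tomlin \cite{baraglia-tomlin}, and for the K3 surface by Baraglia \cite{baraglia-k3}. Comparing infinitely many spin$^c$ structures with the compactness of a single family is also the mechanism of \cite{baraglia-k3,lin,baraglia-tomlin}. Flats crossing walls were used to study bundles of K3 surfaces by Tshishiku \cite{tshishiku}, following \cite{avramidi}. Our vanishing theorem is a relative form of a constraint of Baraglia \cite{baraglia-constraints}, and our lemma on abelian covers is in the spirit of \cite{milnor,dwyer-fried}. The new step is to let the finiteness assumption construct the family, so that no invariant of $X$ needs to be known.

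The method requires $O(H)$ to be infinite. It therefore says nothing when $X$ is definite or $b_2(X)=2$. For $m\geq2$ it gives a range of degrees and in general does not single out one of them.

Section~2 collects the material on periods and on families of Seiberg--Witten equations, and Section~3 proves the vanishing theorem. Section~4 turns it into a criterion for an infinite Betti number. Section~5 verifies the criterion and proves Theorems~\ref{thm:main} and~\ref{thm:standard}. Section~6 treats loops of diffeomorphisms and completes the proof of the corollary.

\section{Preliminaries}

Reversing the orientation does not change $\CT_X$. We therefore assume throughout that $1\leq m=b^+(X)\leq b^-(X)$, so that $\sigma\leq0$. A \emph{marked bundle} is an $X$-bundle with structure group $T(X)$. The second cohomology of each of its fibres is identified with $H$.

\subsection{The Period Domain}

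Let $\CD$ be the space of maximal positive subspaces of $H\otimes\R$. It is a contractible manifold. For $V\in\CD$, write $c^+_V$ for the orthogonal projection of a class $c$ to $V$. A fibrewise metric on a marked bundle over $B$ has a continuous \emph{period map}
\[
\Pi:B\longrightarrow\CD,
\]
given by the self-dual harmonic forms of the fibres.

Fix $V_0\in\CD$ with an orthonormal basis $e_1,\dots,e_m$. Every $V\in\CD$ projects isomorphically onto $V_0$. Let $v_i(V)\in V$ be the vector projecting to $e_i$. Pairing with these vectors identifies $V$ with $\R^m$, and takes $c_V^+$ to
\[
w_c(V)=\bigl(c\cdot v_1(V),\dots,c\cdot v_m(V)\bigr).
\]
The zero set of $w_c:\CD\to\R^m$ is the \emph{wall} of $c$. We denote a generator of $H^m(\R^m,\R^m\setminus0)$ by $\mu$.

\begin{lemma}\label{lem:proper}
Let $C\subset\CD$ be compact and let $k,L\in\R$. Only finitely many $c\in H$ with $c^2=k$ satisfy $(c_V^+)^2\leq L$ for some $V\in C$.
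\end{lemma}

\begin{proof}
The quadratic forms $x\mapsto2(x_V^+)^2-x^2$ are positive definite, uniformly for $V\in C$. Hence the classes in question form a bounded subset of the lattice.
\end{proof}

\subsection{The Wall-Crossing Class}

We say that $c\in H$ has \emph{level} $j\geq0$ if it is characteristic and
\begin{equation}\label{eq:level}
c^2=\sigma+8-8j<0.
\end{equation}
Such a class determines a spin$^c$ structure on $X$. Its Dirac operator has complex index $1-j$, and its Seiberg--Witten moduli space has expected dimension $-(m+2j-1)$.

Let $\pi:E\to B$ be a marked bundle, with vertical tangent bundle $T_v$. For $\hat c\in H^2(E;\Q)$ set
\[
\ch(E,\hat c)=\pi_!\bigl(e^{\hat c/2}\hat A(T_v)\bigr)=\sum_{k\geq0}\ch_k,
\qquad \ch_k\in H^{2k}(B;\Q).
\]
Suppose that $c$ has level $j$. In the integral Serre spectral sequence of $E$, the only obstruction to extending $c$ over $E$ is $d_3c\in H^3(B;\Z)$. Applying $d_3$ to the relation $c\smile c\smile c=0$ gives
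\begin{equation}\label{eq:torsion}
3(c\cdot c)\,d_3c=0.
\end{equation}
So $c$ has a rational extension $\hat c$. Define $\alpha_c\in H^{2j}(B;\Q)$ to be the component of degree $2j$ of
\begin{equation}\label{eq:alpha}
\exp\Bigl(\sum_{k\geq1}(-1)^k(k-1)!\,\ch_k\Bigr).
\end{equation}

Formally, $\alpha_c$ is the $j$th Chern class of a virtual bundle $W$ of rank $j-1$ with Chern character $-\ch(E,\hat c)$. Replacing $\hat c$ by $\hat c+2\pi^*u$ replaces it by
\[
\sum_{i=0}^j\binom{j-1-i}{j-i}c_i(W)\,u^{j-i}=c_j(W).
\]
Thus $\alpha_c$ is independent of $\hat c$ and defines a class in $H^{2j}(\CT_X;\Q)$. For $j=0$ it equals $1$.

Suppose that $T_v$ has a spin$^c$ structure with first Chern class $c$ on the fibres. By the families index theorem, $\alpha_c$ is then the Segre class $c_j(-\operatorname{ind}D)$ of the family of Dirac operators.

\subsection{Seiberg--Witten Invariants of Families}

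Let $c$ have level $j$. Let $E\to B$ be a smooth marked bundle over a closed oriented manifold of dimension $m+2j-1$, with a spin$^c$ structure on $T_v$ as above. Choose a fibrewise metric and a fibrewise self-dual perturbation $\eta$. With a suitable normalization, reducible solutions occur exactly where the harmonic part of $\eta$ equals $c^+$. If there are none, the difference $c^+-\eta_{\mathrm{harm}}$ is a map
\[
\xi:B\longrightarrow\R^m\setminus0,
\]
whose homotopy class is called the \emph{chamber}. For $\eta=0$ we have $\xi=w_c\circ\Pi$.

For generic $\eta$ the parametrized moduli space is finite, and it is oriented by the orientations of $B$ and $V_0$. Its signed count $\SW(E,c;\xi)\in\Z$ depends on the metric and the perturbation only through the chamber. We use three standard facts.

\begin{itemize}
\item \textbf{Bordism invariance.} If the marked bundle, the spin$^c$ structure and $\xi$ extend over a compact oriented manifold bounded by $B$, then $\SW(E,c;\xi)=0$. Indeed, the moduli space then bounds a compact oriented $1$-manifold.

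\item \textbf{Wall crossing} \cite{li-liu,baraglia-konno}. Let $\xi_0\in\R^m\setminus0$ be a constant, and let $\nu\in H^{m-1}(\R^m\setminus0,\{\xi_0\})$ be the class with coboundary $\mu$. Up to a sign depending only on conventions,
\begin{equation}\label{eq:wall}
\SW(E,c;\xi)-\SW(E,c;\xi_0)=\pm\langle\xi^*\nu\smile\alpha_c,[B]\rangle.
\end{equation}

\item \textbf{Curvature estimate} \cite{lebrun}. Let $g$ be a metric on $X$ with scalar curvature $s_g$. The unperturbed equations have no solution if
\begin{equation}\label{eq:empty}
32\pi^2(c^+_{\Pi(g)})^2>\int_Xs_g^2\,d\mathrm{vol}_g.
\end{equation}
\end{itemize}

\section{Vanishing Along the Wall}

This section proves the following constraint on families that cross a wall.

\begin{theorem}\label{thm:vanishing}
Let $c$ have level $j$, and let $E\to P$ be a marked bundle over a CW complex, with a fibrewise metric. Suppose that \eqref{eq:empty} holds over a subspace $P'\subset P$. Then
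\[
(w_c\circ\Pi)^*\mu\smile\alpha_c=0\qquad\text{in }H^{m+2j}(P,P';\Q).
\]
\end{theorem}

The bundle need not carry a spin$^c$ structure. The next lemma shows that this does not matter rationally.

\begin{lemma}\label{lem:represent}
Every class in $H_n(P,P';\Q)$ has a nonzero multiple represented by a map $f:(Z,\partial Z)\to(P,P')$ with the following properties. The source $Z$ is a compact oriented manifold, and the vertical tangent bundle of $f^*E$ has a spin$^c$ structure with first Chern class $c$ on the fibres.
\end{lemma}

\begin{proof}
By \eqref{eq:torsion}, $d_3c$ is the Bockstein of a class in $H^2(P;\Z/N)$, where $N=3|c^2|$. Let $P_1$ be the homotopy fibre of the corresponding map $P\to K(\Z/N,2)$. Over $P_1$ the class $c$ has an integral extension $\hat c$.

The mod $2$ class $\hat c+w_2(T_v)$ vanishes on the fibres, so it is pulled back from $H^2(P_1;\Z/2)$. Let $P_2$ be the homotopy fibre of the corresponding map $P_1\to K(\Z/2,2)$. Over $P_2$, the class $\hat c$ lifts $w_2(T_v)$ and is thus the first Chern class of a spin$^c$ structure.

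The fibration $P_2\to P$ has rationally acyclic fibres. Hence the given class lifts to the rational homology of $P_2$ relative to the preimage of $P'$. Finally, oriented bordism surjects rationally onto the homology of any pair \cite{conner-floyd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
It suffices to evaluate the class on a manifold $Z$ of dimension $m+2j$ as in Lemma~\ref{lem:represent}. We may take the bundle over $Z$ to be smooth. Since \eqref{eq:empty} is an open condition, we may also approximate the fibrewise metric by a smooth one.

Put $w=w_c\circ\Pi$. By Stokes' formula and \eqref{eq:wall},
\begin{align*}
\langle w^*\mu\smile\alpha_c,[Z,\partial Z]\rangle
&=\pm\langle w^*\nu\smile\alpha_c,[\partial Z]\rangle\\
&=\pm\bigl(\SW(E|_{\partial Z},c;w)-\SW(E|_{\partial Z},c;\xi_0)\bigr).
\end{align*}
The first invariant is zero because the unperturbed moduli space over $\partial Z$ is empty. The second is zero because the constant chamber extends over $Z$.
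\end{proof}

\section{Flats in the Period Domain}

\subsection{A Criterion for Infinite Betti Numbers}

\begin{definition}\label{def:flat}
A subgroup $A=\langle a_1,\dots,a_m\rangle\cong\Z^m$ of $O(H)$ is \emph{transverse to} $c$ if the following holds. There are pairwise orthogonal vectors $e_1,f_1,\dots,e_m,f_m\in H\otimes\R$ with
\[
e_i^2=1,\qquad f_i^2=-1,\qquad c\cdot e_i=0,\qquad c\cdot f_i\neq0,
\]
and numbers $\ell_i>0$, such that $a_i$ fixes $\langle e_i,f_i\rangle^\perp$ pointwise and acts on $\langle e_i,f_i\rangle$ by
\[
\begin{pmatrix}\cosh\ell_i&\sinh\ell_i\\ \sinh\ell_i&\cosh\ell_i\end{pmatrix}.
\]
\end{definition}

The criterion below is proved in \S\ref{sec:proof-criterion}.

\begin{theorem}\label{thm:criterion}
Let $c$ have level $j$. Suppose that $\Gamma_X$ contains a subgroup transverse to $c$, and that $\alpha_c\neq0$ in $H^{2j}(\CT_X;\Q)$. Then $b_q(\CT_X)=\infty$ for some $2j\leq q\leq2j+m-1$.
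\end{theorem}

\subsection{Free Abelian Covers}

Let $Y$ be a CW complex, not necessarily finite, and let $\widetilde Y\to Y$ be a regular cover with group $A=\Z^m$. Choose an equivariant map $h:\widetilde Y\to\R^m$, where $A$ acts on $\R^m$ by translations. For a subcomplex $K\subset Y$, let $\widetilde K$ be its preimage and put
\[
\widetilde K_R=\{y\in\widetilde K:|h(y)|\geq R\}.
\]

\begin{lemma}\label{lem:cover}
Let $r\geq0$ be even and let $\alpha\in H^r(\widetilde Y;\Q)$ be nonzero. Suppose that $H_q(\widetilde Y;\Q)$ is finite dimensional for $r\leq q\leq r+m-1$. Then there is a finite subcomplex $K\subset Y$ such that, for every $R>0$,
\[
h^*\mu\smile\alpha\neq0\qquad\text{in }H^{m+r}(\widetilde K,\widetilde K_R;\Q).
\]
\end{lemma}

\begin{proof}
All coefficients are rational. Let $C_*$ be the cellular chain complex of the unit cubical subdivision of $\R^m$, and let $S_*$ be the singular chain complex of $\widetilde Y$. The group $A$ permutes the cubes freely, with finitely many orbits.

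Call a linear map $\zeta:C_k\to S_q$ \emph{tame} if, for each cube $I$, the chains $a^{-1}\zeta(aI)$ with $a\in A$ span a finite-dimensional space. Sums of tame maps are tame, and so is $\zeta\circ\partial$. We need two observations.

\begin{enumerate}
\item[(a)] If $H_q(\widetilde Y)$ is finite dimensional, every linear map $C_k\to H_q(\widetilde Y)$ lifts to a tame map with values in cycles. To see this, choose a finite-dimensional space $W$ of cycles surjecting onto $H_q(\widetilde Y)$. For each orbit representative $I$, choose the value on $aI$ in $aW$.

\item[(b)] A tame map with values in boundaries has the form $\partial\circ\zeta'$ with $\zeta'$ tame. This holds because a finite-dimensional space of boundaries is the image of a finite-dimensional space of chains.
\end{enumerate}

Choose $z\in H_r(\widetilde Y)$ with $\langle\alpha,z\rangle=1$. We construct tame maps
\[
\zeta_k:C_k\longrightarrow S_{r+k}\quad(0\leq k\leq m),\qquad \partial\zeta_k=\zeta_{k-1}\partial,
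\]
such that $\zeta_0$ sends each vertex to a cycle representing $z$. The map $\zeta_0$ exists by (a), and then $\zeta_1$ exists by (b).

Suppose that $2\leq k\leq m$ and that $\zeta_{k-1}$ has been constructed. The map $\zeta_{k-1}\partial$ takes values in cycles. It induces $o:C_k\to H_{r+k-1}(\widetilde Y)$ with $o\partial=0$. Since $\R^m$ is contractible, $o=o'\partial$ for some $o':C_{k-1}\to H_{r+k-1}(\widetilde Y)$. Lift $o'$ by (a) and subtract the lift from $\zeta_{k-1}$. This leaves $\partial\zeta_{k-1}$ unchanged and makes $\zeta_{k-1}\partial$ take values in boundaries. Now (b) provides $\zeta_k$.

By tameness, all the chains $\zeta(I)$ are supported in $\widetilde K$ for one finite subcomplex $K$. Also, there is $L>0$ such that $h$ maps the support of $\zeta(I)$ into the $L$-neighbourhood $N_L(I)$, for every cube $I$.

Represent $\alpha$ by a cocycle and set
\[
\theta(I)=h_*\bigl(\zeta(I)\frown\alpha\bigr).
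\]
This is a chain map from $C_*$ to the singular chains of $\R^m$. It preserves the augmentation and is carried by the convex sets $N_L(I)$. By the acyclic carrier theorem, it is chain homotopic to the map given by triangulating the cubes, through a homotopy with the same carrier.

Let $J\in C_m$ be the fundamental chain of $[-N,N]^m$, where $N>R+L$. Then $\zeta(J)$ is a relative cycle of $(\widetilde K,\widetilde K_R)$, and $\theta(J)$ is homologous to $J$ in $(\R^m,\R^m\setminus0)$. Therefore
\[
\langle h^*\mu\smile\alpha,\zeta(J)\rangle=\langle\mu,\theta(J)\rangle=\pm1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{sec:proof-criterion}

Let $A\subset\Gamma_X$ be transverse to $c$. Use the vectors $e_i$ of Definition~\ref{def:flat} as the basis of $V_0$. The flat
\[
\varphi:\R^m\longrightarrow\CD,\qquad
\varphi(t)=\operatorname{span}\{e_i+\tanh(\ell_it_i)f_i:1\leq i\leq m\},
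\]
is $A$-equivariant, and
\[
w_c(\varphi(t))=\bigl((c\cdot f_i)\tanh(\ell_it_i)\bigr)_{1\leq i\leq m}.
\]
This map vanishes only at the origin, where it is a local diffeomorphism. Hence
\begin{equation}\label{eq:degree}
(w_c\circ\varphi)^*\mu=\pm\mu.
\end{equation}
Moreover, $c$ has a nonzero projection to each plane $\langle e_i,f_i\rangle$. So the classes $ac$ with $a\in A$ are pairwise distinct.

Let $Y$ be a CW model for the classifying space of $\rho^{-1}(A)$. Its $A$-cover $\widetilde Y$ is a model for $\CT_X$. Assume that all the Betti numbers in the statement are finite, and let $K\subset Y$ be given by Lemma~\ref{lem:cover} for $\alpha=\alpha_c$.

Choose a fibrewise metric on the bundle over $K$ and pull it back to $\widetilde K$. Since $K$ is compact, $\int s_g^2$ is bounded over $\widetilde K$. Both $\Pi$ and $\varphi\circ h$ are equivariant maps from $\widetilde K$ to the contractible space $\CD$. As $A$ acts freely on the cells of $\widetilde K$, they are joined by an equivariant homotopy $\Pi_\tau$, $0\leq\tau\leq1$.

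Choose a compact set $\Delta\subset\widetilde K$ whose translates cover $\widetilde K$. The set $C=\bigcup_\tau\Pi_\tau(\Delta)$ is compact. If $y=ay_0$ with $y_0\in\Delta$, then
\[
\bigl(c^+_{\Pi_\tau(y)}\bigr)^2=\bigl((a^{-1}c)^+_V\bigr)^2,\qquad V=\Pi_\tau(y_0)\in C.
\]
By Lemma~\ref{lem:proper}, this tends to infinity as $|h(y)|\to\infty$, uniformly in $\tau$.

For large $R$, it follows that \eqref{eq:empty} holds over $\widetilde K_R$ and that $w_c\circ\Pi_\tau$ has no zero there. The second property and \eqref{eq:degree} give
\[
(w_c\circ\Pi)^*\mu=\pm h^*\mu\qquad\text{in }H^m(\widetilde K,\widetilde K_R).
\]
The first property and Theorem~\ref{thm:vanishing} then give $h^*\mu\smile\alpha_c=0$. This contradicts the choice of $K$.
\qed

\subsection{Lattice Lemmas}

In this subsection $b_2(X)\geq3$.

\begin{lemma}\label{lem:flat}
If $c\in H$ and $c^2<0$, then every subgroup of finite index in $O(H)$ contains a subgroup transverse to $c$.
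\end{lemma}

\begin{proof}
We first note that, for nonzero rational numbers $a$ and $b$, the values of $F(t)=a+bt^2$ on $\Z$ lie in infinitely many square classes. Indeed, after clearing denominators, infinitely many primes $p$ divide some value $F(t)$. For all but finitely many of these primes, one of $F(t)$ and $F(t+p)$ is divisible by $p$ exactly once.

Choose pairwise orthogonal positive rational vectors $p_1,\dots,p_m$ in $c^\perp$. Their orthogonal complement is negative definite and contains $c$. Its dimension is $b^-\geq\max\{m,2\}$. Take an orthogonal rational basis $n_1=c,n_2,\dots,n_{b^-}$ of it.

Successively for $i=1,\dots,b^--1$, replace $(n_i,n_{i+1})$ by another orthogonal rational basis of the same plane. We require that neither new vector is orthogonal to $c$, and that neither has its square in the square class of one of $-p_1^2,\dots,-p_m^2$. Since $c\cdot n_i\neq0$ before the replacement, the first requirement excludes finitely many directions. Since the product of the two squares has a fixed square class, the second excludes finitely many square classes. Both can therefore be met, by the first paragraph.

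The planes $P_i=\langle p_i,n_i\rangle_\Q$, $1\leq i\leq m$, are now pairwise orthogonal, of signature $(1,1)$, and anisotropic over $\Q$. By Pell's equation, $P_i\cap H$ has an isometry of infinite order. Extended by the identity on $P_i^\perp$, it preserves a sublattice of finite index in $H$, so some power of it preserves $H$. A further nonzero power lies in the given subgroup and has the form in Definition~\ref{def:flat}, with $e_i$ and $f_i$ proportional to $p_i$ and $n_i$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $j\geq0$ and suppose that $k=\sigma+8-8j$ is negative. Then the classes of level $j$ are Zariski dense in the quadric $\{x\in H\otimes\C:x^2=k\}$.
\end{lemma}

\begin{proof}
Such a class exists. If $H$ is odd, write it as $\langle1\rangle\oplus\langle-1\rangle\oplus H'$ with $H'$ diagonal, and take $(2d+1,2d-1,1,\dots,1)$ with $d=1-j$. If $H$ is even, then $8\mid k$, and we take $2x+(k/4)y$ for a hyperbolic pair $x,y$.

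The set of classes of level $j$ is invariant under $SO(H)$. This group is Zariski dense in $SO(H\otimes\C)$ by Borel's density theorem \cite{borel}, and the latter acts transitively on the quadric.
\end{proof}

\section{Connected Sums and Circle Actions}

We now construct bundles on which $\alpha_c$ is nonzero.

\subsection{Moving the Neck of a Connected Sum}

Let $E_1,E_2\to B$ be bundles of closed oriented $4$-manifolds with sections $s_1,s_2$. An orientation-reversing isomorphism $s_1^*T_v\cong s_2^*T_v$ defines a fibrewise connected sum $E$.

\begin{lemma}\label{lem:additive}
Suppose that $\hat c_i\in H^2(E_i;\Q)$ satisfy $s_1^*\hat c_1=s_2^*\hat c_2$. Then there is $\hat c\in H^2(E;\Q)$, restricting to the sum of the two classes on each fibre, such that
\[
\ch(E,\hat c)=\ch(E_1,\hat c_1)+\ch(E_2,\hat c_2).
\]
\end{lemma}

\begin{proof}
Attaching a family of $1$-handles along the sections gives a fibrewise oriented cobordism from $E_1\sqcup E_2$ to $E$. It is homotopy equivalent to $E_1\cup_BE_2$, so the two classes extend over it. The vertical $\hat A$-class extends as well. The fibre integral over the boundary of a class that extends over the cobordism is zero.
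\end{proof}

Let $X=X_1\#X_2$. Write a characteristic class as $c=c'+c''$ accordingly, and put
\[
d_1=\frac{(c')^2-\sigma(X_1)}8,\qquad d_2=\frac{(c'')^2-\sigma(X_2)}8.
\]
Choose $\gamma_i\in H_2(X_i;\Z)=\pi_2(X_i)$, and set $\beta_1=\langle c',\gamma_1\rangle$ and $\beta_2=\langle c'',\gamma_2\rangle$. Since $\pi_1SO(4)=\Z/2$, the class $2\gamma_i$ lifts to a map from $S^2$ to the oriented frame bundle of $X_i$.

Over $B=S^2\times S^2$, let the framed point of $X_i$ move along this map as a function of the $i$th coordinate. The fibrewise connected sum at these two points is a marked bundle $E\to B$.

Let $u_1,u_2\in H^2(B)$ be the standard generators. Lemma~\ref{lem:additive} applies to $\hat c_1=c'+2\beta_2u_2$ and $\hat c_2=c''+2\beta_1u_1$, and gives
\[
\ch(E,\hat c)=d_1e^{\beta_2u_2}+d_2e^{\beta_1u_1}.
\]
Thus \eqref{eq:alpha} equals $(1-d_1\beta_2u_2)(1-d_2\beta_1u_1)$, and
\begin{equation}\label{eq:neck}
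\alpha_c=
\begin{cases}
-d_2\beta_1u_1-d_1\beta_2u_2,&\text{if $c$ has level }1,\\
d_1d_2\beta_1\beta_2\,u_1u_2,&\text{if $c$ has level }2.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $j=0,1,2$ in cases (1), (2), (3), respectively. In each case $k=\sigma+8-8j$ is negative. By Lemma~\ref{lem:flat} and Theorem~\ref{thm:criterion}, it suffices to find $c$ of level $j$ with $\alpha_c\neq0$.

In case (1), a class of level $0$ exists by Lemma~\ref{lem:dense}, and $\alpha_c=1$. The value $q=0$ is excluded because $\CT_X$ is connected.

In the other cases write $X=X_1\#X_2$ with $b_2(X_i)>0$. The polynomial $(c')^2$ takes every complex value on the quadric $c^2=k$. By Lemma~\ref{lem:dense}, it takes infinitely many values on the classes of level $j$. Since $(c'')^2=k-(c')^2$, we can choose $c$ so that $d_1$, $d_2$, $c'$ and $c''$ are all nonzero. Now choose $\gamma_i$ with $\beta_i\neq0$ and apply \eqref{eq:neck}.
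\end{proof}

\subsection{Circle Actions}

\begin{lemma}\label{lem:circle}
Suppose that $b_2(X)\geq3$ and that $X$ has a smooth circle action with isolated fixed points. If $j\geq1$ and $k=\sigma+8-8j<0$, then there is a class $c$ of level $j$ such that $\alpha_c\neq0$ for the associated bundle over $BS^1$.
\end{lemma}

\begin{proof}
There are $\chi=b_2(X)+2\geq5$ fixed points. Let $u$ generate $H^2(BS^1)$, and let $\varepsilon_iu^2\neq0$ be the Euler class at the $i$th fixed point. A class in $H^2_{S^1}(X;\Q)$ restricts to $(\lambda_1u,\dots,\lambda_\chi u)$.

The cohomology of $X$ is even, so this restriction is injective and $H^2_{S^1}(X;\Q)$ has dimension $\chi-1$. The localization formula therefore identifies it with
\[
\Lambda=\Bigl\{\lambda\in\Q^\chi:\sum\lambda_i/\varepsilon_i=0\Bigr\}.
\]
The fibre integrals of the square and the cube are $Q(\lambda)$ and $F(\lambda)u$, where
\[
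Q(\lambda)=\sum\lambda_i^2/\varepsilon_i,\qquad F(\lambda)=\sum\lambda_i^3/\varepsilon_i.
\]

We claim that $Q$ does not divide $F$ on $\Lambda$. Suppose that $F=Q\cdot l$ with $l$ linear, and use the same letters for the polarized forms. Let $\lambda^{ab}\in\Lambda$ have entry $\varepsilon_a$ in position $a$, entry $-\varepsilon_b$ in position $b$, and zeros elsewhere. Number the fixed points so that $\varepsilon_1$ and $\varepsilon_2$ have the same sign. For $\lambda\in\Lambda$ with $\lambda_1=\lambda_2=0$,
\[
0=3F(\lambda^{12},\lambda^{12},\lambda)=(\varepsilon_1+\varepsilon_2)\,l(\lambda).
\]
So $l$, and hence $F$, vanishes on the subspace $\lambda_1=\lambda_2=0$. But $F(\lambda^{34},\lambda^{34},\lambda^{35})=\varepsilon_3^2\neq0$. This proves the claim.

Choose a linear lift $c\mapsto\hat c$ from $H\otimes\Q$ to $\Lambda$. We have $Q(\hat c+tu)=c^2$ and $F(\hat c+tu)=F(\hat c)+3t\,c^2$. By the claim, the polynomial $c^2$ does not divide $F(\hat c)$.

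The coefficient of $u^i$ in $\ch_i$ is a polynomial in $c$ of degree at most $i+2$, and $i+2<3i$ for $i\geq2$. Hence the coefficient of $u^j$ in \eqref{eq:alpha} is a polynomial with leading homogeneous part
\[
\frac1{j!}\Bigl(-\frac{F(\hat c)}{48}\Bigr)^j.
\]
If it vanished on all classes of level $j$, it would be divisible by $c^2-k$, by Lemma~\ref{lem:dense}. Its leading part would then be divisible by $c^2$. This is impossible, because a nondegenerate quadratic form of rank at least $3$ is irreducible.
\end{proof}

We recall two results of Wall \cite{wall}. Let $M$ be closed and simply connected, let $X=M\#(S^2\times S^2)$, and let $x,y$ be the standard hyperbolic pair of the second summand. First, $\Gamma_X=O(H)$ if $M$ is indefinite or $b_2(M)\leq8$. Second, for any $M$ and any $\omega\in H^2(M;\Z)$ of even square, $\Gamma_X$ contains the transvection
\begin{equation}\label{eq:eichler}
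x\mapsto x,\qquad y\mapsto y+\omega-\tfrac12\omega^2x,\qquad
z\mapsto z-(z\cdot\omega)x\quad(z\in H^2(M;\Z)).
\end{equation}
It also contains the transvection obtained by exchanging $x$ and $y$.

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Each manifold in the statement has a smooth $T^2$-action with isolated fixed points \cite{orlik-raymond}. A generic circle subgroup has the same fixed points, so Lemma~\ref{lem:circle} applies.

Recall that $\CP\#2\CPb\cong\CPb\#(S^2\times S^2)$. Wall's theorem thus gives $\Gamma_X=O(H)$ if $m\geq2$ or $X=\CP\#2\CPb$. In these cases Lemma~\ref{lem:flat} and Theorem~\ref{thm:criterion} finish the proof.

It remains to treat $X=\CP\#n\CPb$ with $n\geq3$. Take the circle action, the class $c$ and the transverse subgroup $A$ just obtained for $\CP\#2\CPb$. Blow up equivariantly $n-2$ times at fixed points. Let $\tilde c$ be the sum of $c$ and the generators of the new summands. It again has level $j$.

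An orientation-preserving diffeomorphism can be isotoped to fix a ball. So $A$, extended by the identity, lies in $\Gamma_X$. It is transverse to $\tilde c$.

Each new summand contributes zero in Lemma~\ref{lem:additive}. Indeed, up to sign and a twist from the base, its contribution is the equivariant index of the Dolbeault complex of $\mathcal O(-1)$ or $\mathcal O(-2)$ on $\CP$, and these have no cohomology. Hence $\alpha_{\tilde c}=\alpha_c\neq0$ over $BS^1$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Loops of Diffeomorphisms}

When $m=1$ the wall separates the period domain. This allows us to detect homotopy classes directly.

\subsection{An Orbit of Walls}

Let $X=M\#(S^2\times S^2)$, where $M$ is negative definite of rank $r\geq1$. By Donaldson's theorem \cite{donaldson}, $H^2(M;\Z)$ has an orthogonal basis $z_1,\dots,z_r$ with $z_i^2=-1$. We abbreviate
\[
(p,q,k)=px+qy+kz_1+z_2+\dots+z_r.
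\]
The two transvections \eqref{eq:eichler} with $\omega=2z_1$ act by
\begin{align*}
\tau_1(p,q,k)&=(p+2k+2q,\ q,\ k+2q),\\
\tau_2(p,q,k)&=(p,\ q+2k+2p,\ k+2p).
\end{align*}
They are unipotent, so they preserve the orientation of positive lines. Put
\[
a=\tau_1\tau_2\in\Gamma_X,\qquad c_n=a^n(0,0,1)=(p_n,q_n,k_n)\quad(n\in\Z).
\]

\begin{lemma}\label{lem:orbit}
The classes $c_n$ have level $1$ and are pairwise distinct. Moreover, $k_n>0$, and for $n\neq0$ both $p_n$ and $q_n$ have the sign of $n$.
\end{lemma}

\begin{proof}
The class $c_0$ is characteristic with square $-r=\sigma<0$, so every $c_n$ has level $1$. We compute $c_1=(6,2,5)$ and $c_{-1}=(-2,-6,5)$.

On triples of positive numbers, both $\tau_1\tau_2$ and $\tau_2\tau_1$ strictly increase every coordinate. The substitution $(p,q,k)\mapsto(-p,-q,k)$ conjugates each $\tau_i$ to its inverse. The remaining assertions follow by induction on $|n|$.
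\end{proof}

\subsection{The Infinite-Rank Summand}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
After reversing the orientation if necessary, we are in the situation above. Let $V_0$ be the line spanned and oriented by $x+y$.

Let $E\to B$ be a marked bundle with $H^3(B;\Z)=0$. Then $c_n$ has an integral extension, and the mod $2$ discrepancy in the proof of Lemma~\ref{lem:represent} can be removed by adding a class from $H^2(B;\Z)$. So the required spin$^c$ structure exists. Two choices differ by a line bundle on $B$, which does not change the parametrized moduli space.

This applies to closed oriented surfaces and to oriented bordisms between them without closed components. Since $\Omega_2^{SO}(\CT_X)=H_2(\CT_X;\Z)$, the constant chamber $-1\in\R\setminus0$ gives a homomorphism
\[
\Phi:H_2(\CT_X;\Z)\longrightarrow\prod_{n\in\Z}\Z,\qquad
\Phi(E)_n=\SW(E,c_n;-1).
\]

Fix a bundle $E$ over a closed oriented surface $B$, with a fibrewise metric. Choose a compact connected set $C\subset\CD$ containing $V_0$ and all its periods. By Lemma~\ref{lem:proper}, for large $|n|$ the inequality \eqref{eq:empty} holds for $c_n$ on every fibre, and $w_{c_n}$ has no zero on $C$. The sign of $w_{c_n}$ on $C$ is then that of $c_n\cdot(x+y)=p_n+q_n$, which is the sign of $n$. Hence the invariant vanishes in the chamber $\operatorname{sign}(n)$. By \eqref{eq:wall},
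\begin{equation}\label{eq:tails}
\Phi(E)_n=
\begin{cases}
0,&n\ll0,\\
\pm\langle\alpha_{c_n},[B]\rangle,&n\gg0.
\end{cases}
\end{equation}

Now apply the construction of \S5.1 with $X_1=M$ and $X_2=S^2\times S^2$, taking $\gamma_1$ Poincar\'e dual to $z_1$. Let $E_0$ be the restriction of that bundle to the first sphere. For $c_n$ we have $d_2=p_nq_n/4$ and $\beta_1=-k_n$. By \eqref{eq:neck} and Lemma~\ref{lem:orbit},
\[
\langle\alpha_{c_n},[S^2]\rangle=\tfrac14p_nq_nk_n\neq0\qquad(n\neq0).
\]
So \eqref{eq:tails} shows that the sequence $\Phi(E_0)$ has a first nonzero term.

The bundle $E_0$ corresponds to a loop in $\Diff(X)$. Conjugating this loop by a diffeomorphism inducing $a$ changes the marking by $a$. Since $a$ preserves the orientation of positive lines, this shifts the sequence by one place. The shifts of $\Phi(E_0)$ have their first nonzero terms in different places, so they are linearly independent.

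It follows that $b_2(\CT_X)=\infty$, and that the image of $\pi_1\Diff(X)=\pi_2(\CT_X)$ in $\prod\Z$ has infinite rank. The group $\pi_1\Diff(X)$ is countable, because $\Diff(X)$ is a separable metrizable Fr\'echet manifold. Every countable subgroup of $\prod\Z$ is free \cite{specker}. Thus the abelian group $\pi_1\Diff(X)$ surjects onto $\bigoplus_{i=1}^\infty\Z$, and this surjection splits.

The last assertion is the case $M=\#^{n-1}\CPb$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stabilization}]
If $M$ is definite, the first statement holds with $q=2$ by Theorem~\ref{thm:loops}. If $M$ is indefinite, then $X$ is decomposable and $\Gamma_X=O(H)$ by Wall's theorem. Theorem~\ref{thm:main}(3) then applies.

For the second statement, suppose that $\pi_k\Diff(X)$ has finite rank for $1\leq k\leq m+2$. The universal cover of $\CT_X$ then has finite Betti numbers in degrees at most $m+3$. If $\pi_1(\CT_X)=\pi_0T(X)$ were of type $FP_\infty$, its homology with coefficients in any finite-dimensional rational representation would be finite dimensional in each degree. The spectral sequence of the universal cover would give $b_q(\CT_X)<\infty$ for all $q\leq m+3$. This contradicts the first statement.
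\end{proof}

\end{document}
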